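\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\X}{\mathbf X}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On derived equivalences between smooth mod $p$ representations and modules over a ring}
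\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an open subgroup of $\mathbf G(\mathfrak F)$, where $\mathbf G\neq 1$ is a connected reductive group over a finite extension $\mathfrak F$ of $\mathbb Q_p$. Let $D(G)$ be the derived category of smooth representations of $G$ over a field $k$ of characteristic $p$.

We show that $D(G)$ has no compact tilting or silting generators. In particular it is not the derived category of any ring. We then prove that $D(G)$ is the derived category of a graded $k$-algebra, with zero differential, if and only if $\mathbf G$ is a torus.

The proofs rest on a trace of degree $\dim G$ on the compact objects of $D(G)$ and on a description, to all orders, of the infinitesimal autoequivalences of $D(G)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathfrak F$ be a finite extension of $\mathbb Q_p$, let $\mathbf G\neq 1$ be a connected reductive group over $\mathfrak F$, and let $G$ be an open subgroup of $\mathbf G(\mathfrak F)$. The main case is $G=\mathbf G(\mathfrak F)$. We write $d$ for the dimension of $G$ over $\mathbb Q_p$. Given a field $k$, we consider the category $\Mod(G)$ of smooth $k$-representations of $G$ and its unbounded derived category $D(G)$.

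If $p$ is invertible in $k$, the representations $\X_U=k[G/U]$, for $U$ an open pro-$p$ subgroup, are projective generators of $\Mod(G)$. Smooth representations are then the same as modules over a ring with enough idempotents, the Hecke algebra of $G$. From now on $k$ has characteristic $p$. Then $\Mod(G)$ is not a module category. In fact it has no nonzero projective object (\cite{CK} for compact groups, \cite{SS2} and \cite{OpS} for $\mathbf G(\mathfrak F)$).

This says little about $D(G)$, since an abelian category without projectives may well be derived equivalent to a ring. The quasi-coherent sheaves on a projective space are the standard example. What is known is Schneider's theorem \cite{Sch}: if $U$ is torsion free, then $\X_U$ is a compact generator of $D(G)$, so that $D(G)$ is the derived category of a differential graded algebra $H_U^\bullet$. Harris \cite{Har} discusses the role this algebra might play in a mod $p$ Langlands correspondence. Its cohomology algebra is studied in \cite{OS}, but $H_U^\bullet$ itself is hard to get hold of. One would therefore like to know whether a better choice of generators makes the grading, or at least the differential, disappear.

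In this article we answer both questions. As in the classical theory, we allow rings with several objects, that is, small categories.

\begin{theorem*}(Theorem \ref{thm:ring}).
The triangulated category $D(G)$ is not equivalent to the derived category of a ring. More generally, it is not equivalent to $D(A)$ for any small dg category $A$ whose cohomology vanishes in positive degrees.
\end{theorem*}

\begin{theorem*}(Theorem \ref{thm:graded}).
There exist a small $\mathbb Z$-graded $k$-category $E$, with zero differential, and a $k$-linear exact equivalence $D(G)\cong D(E)$ if and only if $\mathbf G$ is a torus.
\end{theorem*}

There is no restriction on $p$, and no finiteness or boundedness condition on $E$. The closest earlier result concerns one particular generator for a compact group. Sorensen \cite{Sor} showed that the cochain algebra of an abelian uniform pro-$p$ group is formal and asked for the converse, which was obtained by Wang-Erickson \cite{WE} and, as explained there, also follows from work of Positselski. Formality, however, is a property of a generator and not of the category. The derived category of an ordinary ring usually has many compact generators which are not formal. So we need an obstruction which does not refer to any generator.

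The obstruction is a trace
$$
\tr:\Hom_{D(G)}(X,X[d])\longrightarrow k
$$
defined for every compact object $X$ (\S\ref{sec:trace}). For $X=\X_U$ it is a multiple of the linear form attached to the identity double coset by Poincar\'e duality, which for the pro-$p$ Iwahori subgroup is part of the duality theorem of Ollivier and Schneider (\cite{OS} \S7). We extend it to all compact objects as a Hattori--Stallings trace over the algebra of distributions on $G$. The first theorem follows by the argument which shows that a ring has no negative Hochschild homology.

For the second theorem we use that a grading is an action of the multiplicative group, an idea familiar from the study of formality in families \cite{Kal}. If $D(G)\cong D(E)$, we obtain autoequivalences $\Phi_t$ of $D(G)$, and for $f$ of degree $d$ the trace of $\Phi_t(f)$ is a polynomial in $t$ which vanishes at $t=0$. On the other hand we show in \S\ref{sec:inf} that, to all orders at $t=1$, the functor $\Phi_t$ is the twist by a homomorphism from $G$ to the units of the Bernstein center. When $\mathbf G$ is semisimple this forces our polynomial, for a suitable $f$, to be a nonzero constant. When the center has positive dimension the trace may really vary with $t$, and we correct it by classes in $H^1(G,k)$ (\S\ref{subsec:effect}). The two computations are compared in \S\ref{sec:graded}.

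\section{Notations and preliminaries}

We keep $\mathfrak F$, $\mathbf G$, $G$ and $d\geq 1$ as in the introduction, and $k$ is an arbitrary field of characteristic $p$. Let $\mathfrak g$ be the Lie algebra of $G$. Let $Z$ be the intersection of $G$ with the center of $\mathbf G$, which is the kernel of $\Ad:G\to {\rm GL}(\mathfrak g)$, and put $r:=\dim Z$. Then $r<d$ unless $\mathbf G$ is a torus.

Unadorned tensor products are over $k$. For a commutative $k$-algebra $R$ and a $k$-vector space $V$ we write $V_R:=V\otimes R$. We denote by $\Mod_R(G)$ the category of smooth representations of $G$ in $R$-modules, by $D_R(G)$ its derived category, and by $D_R(G)^c$ the subcategory of compact objects. A morphism of degree $e$ from $X$ to $Y$ is a morphism $X\to Y[e]$, and such morphisms are composed by the Yoneda product. Compact induction is denoted by $\ind$.

\subsection{Poincar\'e duality}

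A torsion free $p$-adic analytic pro-$p$ group is a Poincar\'e group whose cohomological dimension is its dimension (\cite{Laz} V.2.5.8, \cite{Ser}). We call a subgroup of $G$ \emph{small} if it is open, pro-$p$ and torsion free. For small $U$ the space $H^d(U,k)$ is one dimensional, and the corestriction maps between these spaces are bijective. We fix isomorphisms
$$
\textstyle\int_U:H^d(U,k)\xrightarrow{\ \cong\ }k
$$
which are compatible with corestriction. Conjugation by $g\in G$ changes this family by a scalar, the value at $g$ of the duality character of $G$. Up to inversion this scalar is the reduction of $\det(\Ad g)\,|\det(\Ad g)|_p$ (\cite{Koh}, \cite{SS1} \S2, \cite{Hey} \S2.3). Since $\mathbf G$ is connected and reductive it is equal to $1$. Hence
\begin{equation}\label{f:orient}
\textstyle\int_{gUg^{-1}}\circ\, g_*=\int_U\qquad\text{for any }g\in G .
\end{equation}

\subsection{The algebra of distributions}

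For small $U$ let $\Lambda(U):=k[[U]]$. This is a noetherian local ring, and $k$ has a resolution $L_U$ of length $d$ by finitely generated free $\Lambda(U)$-modules, with $L_U^0=\Lambda(U)$. For any $\Lambda(U)$-module $M$ we put $H^i(U,M):=\Ext^i_{\Lambda(U)}(k,M)$. These functors commute with direct sums, and on smooth representations they agree with continuous cohomology. By Poincar\'e duality, $H^i(U,\Lambda(U))=0$ for $i\neq d$, and the augmentation induces an isomorphism $H^d(U,\Lambda(U))\cong H^d(U,k)$.

Let $\Lambda:=k[G]\otimes_{k[U]}\Lambda(U)$ be the algebra of compactly supported distributions on $G$ (\cite{Koh} \S1). It does not depend on $U$, and
$$
\Lambda=\bigoplus_{g\in G/U}g\Lambda(U)=\bigoplus_{g\in U\backslash G}\Lambda(U)g .
$$
Any smooth representation is a $\Lambda$-module, and $\X_U=\Lambda\otimes_{\Lambda(U)}k$. The following is well known (compare \cite{EGH} Appendix E).

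\begin{lemma}\label{lemma:embed}
For small $U$ the object $\X_{U,R}$ is a compact generator of $D_R(G)$. The functor $D_R(G)\to D(\Lambda_R)$ is fully faithful and sends compact objects to perfect complexes.
\end{lemma}
\begin{proof}
Let $V\in D_R(G)$. By adjunction, the morphisms of degree $i$ from $\X_{U,R}$ to $V$ in the two categories form the hypercohomology group $H^i(U,V)$, computed in $\Mod(U)$ and over $\Lambda(U)$ respectively. These agree, because they do so on representations and both functors have finite cohomological dimension. By \cite{Sch} the functor $H^*(U,-)$ commutes with direct sums and detects the zero object of $D(G)$. This gives the first assertion, and full faithfulness follows by d\'evissage. Finally $\X_{U,R}$ is resolved by $\Lambda_R\otimes_{\Lambda(U)}L_U$.
\end{proof}

We view $D_R(G)$ as the localizing subcategory of $D(\Lambda_R)$ generated by $\X_{U,R}$. These subcategories are respected by the base change functors $-\otimes^L_RR'$.

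\subsection{Classes of degree one}\label{subsec:c}

Let $c:G\to\mathbb F_p$ be a continuous homomorphism. There is a derivation $\partial_c$ of $\Lambda$ which is multiplication by $c(g)$ on $g\Lambda(U)$ whenever $U\subseteq\ker(c)$. For a $\Lambda_R$-module $V$, the rule $\lambda(v,v'):=(\lambda v+\partial_c(\lambda)v',\lambda v')$ makes $V\oplus V$ a functorial self-extension of $V$. If $V$ is smooth, this is the tensor product of $V$ with the self-extension of $k$ given by $c$. We obtain an endomorphism of degree one of each $X\in D_R(G)$, which we again denote by $c$. It is natural in $X$ and compatible with base change. For the graded center of $D(G)^c$ in general we refer to \cite{SS3}.

\subsection{Twisted complexes}\label{subsec:twisted}

We refer to \cite{BK} and \cite{Kel}. Let $A$ be a small dg category with differential $d_A$. A twisted complex over $A$ is a pair $M=(\bigoplus_j a_j[n_j],\delta)$, where the $a_j$ are finitely many objects of $A$ and $\delta$ is a strictly triangular matrix with
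$$
\delta_{ij}\in A^{1+n_i-n_j}(a_j,a_i)\qquad\text{and}\qquad d_A\delta+\delta^2=0 .
$$
It defines a compact object of $D(A)$, and any compact object is a direct summand of one of these. Any endomorphism of degree $e$ of $M$ in $D(A)$ is represented by a matrix $\varphi$ with
$$
\varphi_{ij}\in A^{e+n_i-n_j}(a_j,a_i)\qquad\text{and}\qquad d_A\varphi+\delta\varphi-(-1)^e\varphi\delta=0 .
$$
By a \emph{graded category} we mean a dg category with $d_A=0$.

\section{A trace in top degree}\label{sec:trace}

\subsection{The bimodule $C$}

For a left $\Lambda$-module $M$ let $\Gamma M:=\bigcup_U H^0(U,M)$. The functor $\Gamma$ is right adjoint to the exact inclusion of $\Mod(G)$ into $\Lambda$-modules, so it preserves injectives. Choose a resolution $\Lambda\to J$ by injective $\Lambda\otimes\Lambda^{\rm op}$-modules. Its terms are injective as left modules over $\Lambda$ and over each $\Lambda(U)$. Therefore $H^i(\Gamma J)=\varinjlim_U H^i(U,\Lambda)$, with restriction as transition maps, and this vanishes for $i\neq d$. We put
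$$
C:=H^d(\Gamma J)=\varinjlim_U H^d(U,\Lambda).
$$
This is a $\Lambda$-bimodule. The inclusion $\Gamma J\subseteq J$ defines a morphism
$$
\theta:C\longrightarrow\Lambda[d]
$$
in the derived category of $\Lambda$-bimodules.

\begin{lemma}\label{lemma:lift}
For $X\in D_R(G)^c$ and a perfect complex $P$ over $\Lambda_R$, the morphism $\theta$ induces a bijection $\Hom(X,C\otimes^L_\Lambda P)\xrightarrow{\cong}\Hom(X,P[d])$ of morphisms in $D(\Lambda_R)$.
\end{lemma}
\begin{proof}
By d\'evissage we may assume that $X$ is a shift of $\X_{U,R}$ and that $P=\Lambda_R$. We have to see that $H^*(U,\Gamma J)\to H^*(U,J)$ is bijective. Both complexes are bounded below and consist of $H^0(U,-)$-acyclic modules, and they have the same $H^0(U,-)$ termwise.
\end{proof}

Let $\mu_U:\Lambda\to k$ be the projection onto $\Lambda(U)$ followed by the augmentation. It is a homomorphism of left $\Lambda(U)$-modules.

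\begin{lemma}\label{lemma:integral}
The maps $\int_U\circ\,\mu_{U*}:H^d(U,\Lambda)\to k$ define a linear form $\int:C\to k$. It satisfies $\int\lambda x=\int x\lambda$ for any $\lambda\in\Lambda$ and $x\in C$.
\end{lemma}
\begin{proof}
For $U'\subseteq U$ we have $\mu_U(\lambda)=\sum_{u\in U/U'}\mu_{U'}(u^{-1}\lambda)$. By the projection formula, $\mu_{U*}=\cores\circ\,\mu_{U'*}\circ\res$. So $\int$ is well defined.

Since $\mu_{gUg^{-1}}(g\lambda g^{-1})=\mu_U(\lambda)$, formula \eqref{f:orient} gives $\int gxg^{-1}=\int x$. This is the second assertion for $\lambda\in G$. The left $\Lambda$-module $C$ is smooth by construction. So is the right module, because $H^d(U,\Lambda(U)g)$ is a one dimensional right module over the local ring $\Lambda(g^{-1}Ug)$. Given $x$ and $\lambda$, we can therefore choose $U$ so small that, writing $\lambda=\sum_i g_i\lambda_i$ with $\lambda_i\in\Lambda(U)$, the element $x$ is fixed by $U$ on the left and by all $g_iUg_i^{-1}$ on the right. Then $\lambda$ acts on $x$ from both sides as $\sum_i\mu_U(\lambda_i)g_i$ does.
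\end{proof}

\subsection{Definition and properties of the trace}

We extend $\int$ to an $R$-linear form on $C_R$. For a finitely generated projective $\Lambda_R$-module $Q$ with dual $Q^*$, Lemma \ref{lemma:integral} allows us to define the Hattori--Stallings trace
$$
\tr_Q:\Hom_{\Lambda_R}(Q,C\otimes_\Lambda Q)=Q^*\otimes_{\Lambda_R}C_R\otimes_{\Lambda_R}Q\longrightarrow R,\qquad
q^*\otimes x\otimes q\longmapsto\textstyle\int q^*(q)x .
$$
For $a:Q\to Q'$ and $b:Q'\to C\otimes_\Lambda Q$ we have
\begin{equation}\label{f:HS}
\tr_Q(b\circ a)=\tr_{Q'}((C\otimes a)\circ b).
\end{equation}

Let $X\in D_R(G)^c$ and $f:X\to X[d]$. We represent $X$ by a bounded complex $P$ of finitely generated projective $\Lambda_R$-modules. By Lemma \ref{lemma:lift}, $f$ comes from a map of complexes $\tilde f:P\to C\otimes_\Lambda P$, unique up to homotopy. We put
$$
\tr(f):=\sum_i(-1)^i\tr_{P^i}(\tilde f^i)\in R .
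$$
By \eqref{f:HS} this depends neither on $\tilde f$ nor on $P$.

\begin{proposition}\label{prop:trace}
\begin{itemize}
\item[i.] The trace is $R$-linear and commutes with base change in $R$.
\item[ii.] For $a:X\to Y$ and $b:Y\to X[d]$ in $D_R(G)^c$ we have $\tr(ba)=\tr(ab)$.
\item[iii.] For small $U$ there is a $\kappa_U\in k^\times$ with the following property. Let $f\in H^d(U,\X_U)_R$ be an endomorphism of degree $d$ of $\X_{U,R}$, and let $f_1\in H^d(U,k)_R$ be its image under the map $\X_U\to k$ which takes the coefficient of the coset $U$. Then $\tr(f)=\kappa_U\int_Uf_1$.
\end{itemize}
\end{proposition}
\begin{proof}
Point i is clear, and ii follows from \eqref{f:HS}.

For iii we may assume that $R=k$. We take $P=\Lambda\otimes_{\Lambda(U)}L_U$, so that $\tilde f$ is a $\Lambda(U)$-linear map $L_U\to C\otimes_{\Lambda(U)}L_U$. As a $\Lambda(U)$-bimodule, $\Lambda$ is the direct sum of $\Lambda(U)$ and of the distributions supported outside $U$. The complex $J$ is also an injective resolution of this bimodule, and $\Gamma$ only depends on the action of $\Lambda(U)$. Hence $C=C_U\oplus C'$ decomposes accordingly, and so does $\theta$. The form $\int$ vanishes on $C'$, and $C_U$ is the bimodule attached to the group $U$. So $\tr(f)$ is the trace of $f_1$ formed for the group $U$.

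As $H^d(U,k)$ is one dimensional, it remains to see that for $G=U$ the trace on the object $k$ is not zero. Let $x\in C_U$ be the image of a nonzero element of $H^d(U,\Lambda(U))$. It is annihilated on the left by the augmentation ideal. We therefore get a map of complexes $L_U\to C_U\otimes_{\Lambda(U)}L_U$ by taking $\lambda\mapsto\lambda x\otimes1$ in degree $0$ and zero in all other degrees. Its trace is $\int x\neq0$.
\end{proof}

\subsection{$D(G)$ is not the derived category of a ring}

\begin{theorem}\label{thm:ring}
Let $A$ be a small dg category whose cohomology vanishes in positive degrees. Then $D(G)$ and $D(A)$ are not equivalent as triangulated categories. In fact there are no exact functors $S:D(G)^c\to D(A)^c$ and $T:D(A)^c\to D(G)^c$ with $TS\cong\id$ as exact functors.
\end{theorem}
\begin{proof}
After truncating we may assume that $A^i=0$ for $i>0$. Let $T:D(A)^c\to D(G)^c$ be any exact functor. We claim that $\tr(T\varphi)=0$ for any $M\in D(A)^c$ and any $\varphi:M\to M[d]$.

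By Proposition \ref{prop:trace}-ii we may assume that $M=(\bigoplus_ja_j[n_j],\delta)$ is a twisted complex and that $\varphi$ is a matrix. Since $d\geq1$, the entries $\delta_{ij}$ and $\varphi_{ij}$ vanish unless $n_i<n_j$. If we omit the summands for which $n_j$ is maximal, we thus obtain a twisted subcomplex $\iota:M'\to M$, and $\varphi=\iota\varphi'$ for some $\varphi':M\to M'[d]$. By Proposition \ref{prop:trace}-ii we have $\tr(T\varphi)=\tr(T(\varphi'\iota))$. The claim follows by induction on the number of summands.

If $TS\cong\id$, then the trace vanishes identically on $D(G)^c$. This contradicts Proposition \ref{prop:trace}-iii.
\end{proof}

\begin{remark}
So far we have used nothing about $G$ except \eqref{f:orient} and $d\geq1$. So Theorem \ref{thm:ring} holds for any non-discrete $p$-adic Lie group with trivial duality character.
\end{remark}

\section{Infinitesimal autoequivalences of $D(G)$}\label{sec:inf}

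In this whole section $R=k[\eps]/(\eps^n)$ for some $n\geq1$. An $R$-linear exact autoequivalence $\Phi$ of $D_R(G)$ is called \emph{infinitesimal} if there is an isomorphism $\Phi(V_R)\otimes^L_Rk\cong V$ which is natural in $V\in\Mod(G)$.

\subsection{Measures}

For a locally profinite space $S$, let $\Meas(S)$ be the space of finitely additive $k$-valued functions on the compact open subsets of $S$. We give it the topology of pointwise convergence.

Let $\widehat\Lambda$ be the ring of endomorphisms of the forgetful functor from $\Mod(G)$ to $k$-vector spaces (compare \cite{Pos}, \cite{AS}). This functor is $\varinjlim_U\Hom_G(\X_U,-)$, so the Yoneda lemma gives $\widehat\Lambda=\varinjlim_U\X_U$. In other words, $\widehat\Lambda$ consists of those $\lambda\in\Meas(G)$ which, for each $U$, vanish on all but finitely many cosets $gU$. We give $\widehat\Lambda$ the projective limit topology. The group $G$ lies in $\widehat\Lambda^\times$ and acts on $\widehat\Lambda$ by conjugation, written $\lambda\mapsto{}^g\lambda$.

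The measures in $\widehat\Lambda$ which are supported on $Z$ form the central subalgebra $\ZZ:=\varinjlim_Uk[ZU/U]$. It acts on any smooth representation of $Z$. Since the transition maps of this countable system are surjective, the quotient
$$
\mathcal M:=\widehat\Lambda/\ZZ=\varinjlim_U\X_U/k[ZU/U]
$$
is the space of those $\beta\in\Meas(G\smallsetminus Z)$ which, for each $U$, vanish on all but finitely many of the cosets $gU$ contained in $G\smallsetminus Z$.

Ardakov and Schneider \cite{AS} have shown that $\ZZ$ is the Bernstein center of $\Mod(G)$ for $G=\mathbf G(\mathfrak F)$. We need the following counterpart in degree one, which is proved in \S\ref{proof:H1}.

\begin{proposition}\label{prop:H1}
For any continuous $1$-cocycle $b:G\to\mathcal M$ there is a $\beta\in\mathcal M$ such that $b(g)={}^g\beta-\beta$ for all $g\in G$.
\end{proposition}

\subsection{Twists by central homomorphisms}

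Let $h:G\to1+\eps\ZZ_R$ be a continuous homomorphism. Let $W\subseteq G$ be an open subgroup containing $Z$. For $V\in\Mod(W)$ we denote by $V_h\in\Mod_R(W)$ the $R$-module $V_R$ on which $w\in W$ acts as $w\,h(w)$. The inclusion $V\subseteq\ind_W^GV$ is $\ZZ$-linear. So it induces a natural map
\begin{equation}\label{f:ind}
\ind_W^G(V_h)\xrightarrow{\ \cong\ }(\ind_W^GV)_h ,
\end{equation}
which is bijective because it is the identity modulo $\eps$ and both sides are free over $R$.

\begin{proposition}\label{prop:rigid}
Let $\Phi$ be an infinitesimal autoequivalence of $D_R(G)$. There are a continuous homomorphism $h:G\to1+\eps\ZZ_R$ and an isomorphism $\Phi(V_R)\cong V_h$ which is natural in $V\in\Mod(G)$. On Yoneda extension classes $\Phi$ acts as the exact functor $V\mapsto V_h$ does.
\end{proposition}
\begin{proof}
Put $\Theta(V):=\Phi(V_R)$. This complex is a successive extension of $n$ copies of $\Theta(V)\otimes^L_Rk\cong V$. So it is concentrated in degree zero, and it is flat and hence free over $R$. It follows that $\Theta:\Mod(G)\to\Mod_R(G)$ is exact. An exact triangle with three vertices in degree zero is determined by its short exact sequence, so $\Phi$ acts on Yoneda classes as $\Theta$ does.

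\textit{Step 1:} We trivialize the underlying $R$-modules. Let $U_1\supseteq U_2\supseteq\cdots$ be a fundamental system of small subgroups. By exactness, $\Theta(\X_{U_{i+1}})$ surjects onto $\Theta(\X_{U_i})\times_{\X_{U_i}}\X_{U_{i+1}}$. So we can lift the cosets $U_i\in\X_{U_i}$ to an element of $\varprojlim_i\Theta(\X_{U_i})$. By the Yoneda lemma this is a natural $k$-linear section of $\Theta(V)\to V$. It extends to a natural isomorphism of $R$-modules $V_R\cong\Theta(V)$.

The action of $g\in G$ on $\Theta(V)$ now becomes a natural automorphism of $V_R$. We write it as $a(g)g$ with
$$
a(g)=1+a_1(g)\eps+\cdots+a_{n-1}(g)\eps^{n-1}\in\widehat\Lambda_R .
$$
We have $a(gg')=a(g)\cdot{}^ga(g')$. The maps $a_j:G\to\widehat\Lambda$ are continuous because the representations $\X_U$ and $\Theta(\X_U)$ are smooth.

\textit{Step 2:} We make $a$ central. Suppose that $a_1,\dots,a_{j-1}$ take values in $\ZZ$. Comparing coefficients of $\eps^j$ we find
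$$
a_j(gg')\equiv a_j(g)+{}^ga_j(g')\mod\ZZ .
$$
By Proposition \ref{prop:H1} there is a $\beta\in\widehat\Lambda$ with $a_j(g)\equiv{}^g\beta-\beta\bmod\ZZ$ for all $g$. We change the trivialization by $1+\eps^j\beta$. This replaces $a(g)$ by $(1+\eps^j\beta)a(g)(1+\eps^j\,{}^g\beta)^{-1}$. It leaves $a_1,\dots,a_{j-1}$ unchanged and replaces $a_j(g)$ by $a_j(g)+\beta-{}^g\beta\in\ZZ$. After finitely many steps $a$ takes values in $1+\eps\ZZ_R$, and then $h:=a$ is a homomorphism.
\end{proof}

\subsection{The effect on the trace}\label{subsec:effect}

Let $G'$ be the closure of the commutator subgroup of $G$. Its Lie algebra is $[\mathfrak g,\mathfrak g]$, and any $h$ as above is trivial on $G'$. The following lemma is proved in \S\ref{proof:center}.

\begin{lemma}\label{lemma:center}
There are a decomposition $Z=Z_1\times Z_2$ with $Z_2$ discrete and $Z_1\cong\mathbb Z_p^r$, a basis $z_1,\dots,z_r$ of $Z_1$, an integer $0\leq m\leq r$, and continuous homomorphisms $c_1,\dots,c_m:G\to\mathbb F_p$ such that:
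\begin{itemize}
\item[i.] $c_j(Z_2)=0$ and $c_j(z_i)=\delta_{ij}$ for all $j\leq m$ and $i\leq r$;
\item[ii.] for $i>m$ the image of $z_i$ in $G/G'$ is a $p$th power.
\end{itemize}
\end{lemma}

We fix these data as well as a torsion free open pro-$p$ subgroup $U_0$ of $G'$. The finite group $U_0\cap Z$ is trivial. So $U:=U_0\times Z_1$ is a small subgroup of $G$, contained in $W:=U_0\times Z=U\times Z_2$. Let $\xi_1,\dots,\xi_r\in H^1(Z_1,k)$ be dual to $z_1,\dots,z_r$, and let $0\neq\nu_0\in H^{d-r}(U_0,k)$. We view these as classes on $U$. Then $\xi_j^2=0$ and $\nu_0\xi_1\cdots\xi_r\neq0$. We define
\begin{equation}\label{f:deff}
f:=\ind_U^G(\nu_0\,\xi_{m+1}\cdots\xi_r)\in\Hom_{D(G)}(\X_U,\X_U[d-m]).
\end{equation}
If $\mathbf G$ is semisimple, then $r=m=0$, and $f$ is simply induced from a fundamental class of $U$.

\begin{proposition}\label{prop:constant}
For any infinitesimal autoequivalence $\Phi$ of $D_R(G)$, the element $\tr\big(c_1\cdots c_m\,\Phi(f_R)\big)$ of $R$ lies in $k^\times$.
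\end{proposition}
\begin{proof}
Let $h$ be as in Proposition \ref{prop:rigid}. Put $B:=\ind_U^Wk=k[Z_2]$, so that $\X_U=\ind_W^GB$. By \eqref{f:ind} we may compute $\Phi(f_R)$ on $W$ and induce afterwards.

\textit{Step 1:} We twist $B$ and the classes $\xi_i$. Let $\xi\in\Hom(Z_1,k)$ be continuous. The self-extension $\ind_U^W(\xi)$ of $B$ is the ring $B[\eta]$, with $\eta^2=0$, on which $U_0$ acts trivially and $Z$ acts through the algebra homomorphism
$$
\pi:\ZZ\longrightarrow B[\eta],\qquad zy\longmapsto(1+\xi(z)\eta)\,y\qquad(z\in Z_1,\ y\in Z_2).
$$
On $B[\eta]_h=B_R[\eta]$ an element $z\in Z$ acts as multiplication by $\pi(z\,h(z))$. Let $\sigma$ be the endomorphism of the $R[\eta]$-algebra $B_R[\eta]$ which sends $y\in Z_2$ to $\pi(y\,h(y))$. It is the identity modulo $\eps$ and hence an automorphism. We transport the action by $\sigma^{-1}$. Then $y\in Z_2$ acts as multiplication by $y$, and $z\in Z_1$ acts as multiplication by
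$$
\sigma^{-1}\pi(z\,h(z))=\psi(z)\,(1+\gamma(z)\eta)
$$
for certain locally constant homomorphisms $\psi:Z_1\to B_R^\times$ and $\gamma:Z_1\to B_R$. Neither $\psi$ nor $\sigma\bmod\eta$ depends on $\xi$. So we have identified $B_h$ with the representation $N:=B_R$ on which $U_0$ acts trivially, $Z_1$ through $\psi$, and $Z_2$ by multiplication.

For $x\in H^i(U,k)$, inflated to $W$, let $x_N:=x\otimes\id_N$, an endomorphism of degree $i$ of $N$. The map $x\mapsto x_N$ is multiplicative, and the $x_N$ commute with the endomorphisms of $N$ given by the elements of $B_R$. We have just seen that the twist of $\ind_U^W(\xi)$ is $\sum_j\gamma(z_j)(\xi_j)_N$.

For $j>m$ the element $h(z_j)$ is a $p$th power in $\ZZ_R$ by Lemma \ref{lemma:center}-ii. All $p$th powers in $B_R[\eta]$ lie in $B_R$, and $\sigma^{-1}\pi(z_j)=1+\xi(z_j)\eta$. Therefore $\gamma(z_j)=\xi(z_j)$ for $j>m$. It follows that for $i>m$ the twist of $\ind_U^W(\xi_i)$ has the form
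\begin{equation}\label{f:triangular}
(\xi_i)_N+\sum_{j\leq m}b_{ij}(\xi_j)_N\qquad\text{with }b_{ij}\in B_R .
\end{equation}

\textit{Step 2:} We compute the product. For a smooth representation $V$ of $U_0$ we have $\ind_U^WV=V\otimes B$. Since $h$ is trivial on $U_0$, we have $(V\otimes B)_h=V\otimes B_h$. So the twist of $\ind_U^W(\nu_0)$ is $(\nu_0)_N$. By Lemma \ref{lemma:center}-i the restriction of $c_j$ to $W$ is $\xi_j$. Hence $c_j$ acts on $\ind_W^GN$ as $\ind_W^G((\xi_j)_N)$. Multiplication by $\xi_1\cdots\xi_m$ kills the sums in \eqref{f:triangular}, and we obtain
$$
c_1\cdots c_m\,\Phi(f_R)=\ind_W^G(\nu_N)\qquad\text{with}\quad\nu=\pm\nu_0\xi_1\cdots\xi_r\in H^d(U,k).
$$

\textit{Step 3:} We compute the trace. Put $U':=U_0\times\ker(\psi)$ and $W':=U'\times Z_2$. We have $\nu=\cores(\nu')$ for some nonzero $\nu'\in H^d(U',k)$. So $\nu_N$ is the composite
$$
N\xrightarrow{\ a\ }\ind_{W'}^WN\xrightarrow{\ \ind(\nu'_N)\ }\ind_{W'}^WN[d]\xrightarrow{\ b\ }N[d],
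$$
where $a(v)=\sum_{w\in W/W'}w\otimes w^{-1}v$ and $b(w\otimes v)=wv$. The restriction of $N$ to $W'$ is $\ind_{U'}^{W'}R$, and $\nu'_N=\ind_{U'}^{W'}(\nu')$. After induction to $G$ the middle arrow therefore becomes the endomorphism $\ind_{U'}^G(\nu')$ of $\X_{U',R}$. By Proposition \ref{prop:trace}-ii,
$$
\tr\big(\ind_W^G(\nu_N)\big)=\tr\big(\ind_W^G(ab)\,\ind_{U'}^G(\nu')\big).
$$
The map $ab$ sends the coset $U'=1\otimes1$ to $\sum_ww\otimes w^{-1}1$, in which the coset $U'$ has coefficient $1$. By Proposition \ref{prop:trace}-iii the trace is $\kappa_{U'}\int_{U'}\nu'\in k^\times$.
\end{proof}

\section{$D(G)$ and derived categories of graded rings}\label{sec:graded}

\subsection{The case of a torus}

\begin{proposition}\label{prop:torus}
If $\mathbf G$ is a torus, then $D(G)\cong D(E)$ for a graded $k$-algebra $E$.
\end{proposition}
\begin{proof}
This is the usual Koszul computation (compare \cite{Sor}). We have $G=Z=Z_1\times Z_2$ and $\Lambda=k[[x_1,\dots,x_d]]\otimes k[Z_2]$, where $x_i=z_i-1$. The compact generator $\X_{Z_1}$ is resolved by the Koszul complex $K$ of $\Lambda$ with respect to $x_1,\dots,x_d$. Its differential is $\sum_ix_i\iota_i$, where the contractions $\iota_i$ have degree one, anticommute and have square zero. Together with $k[Z_2]$ they generate a subalgebra $E=k[Z_2]\otimes\bigwedge(\iota_1,\dots,\iota_d)$ of $\Hom_\Lambda^\bullet(K,K)$ on which the differential is zero. It maps bijectively onto $\Hom^\bullet_\Lambda(K,\X_{Z_1})$. So its inclusion is a quasi-isomorphism, and $D(G)\cong D(E)$.
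\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:graded}
There exist a small graded $k$-category $E$ and a $k$-linear exact equivalence $D(G)\cong D(E)$ if and only if $\mathbf G$ is a torus.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{prop:torus}. For the other we suppose that $D(G)\cong D(E)$.

\textit{Step 1:} We extend scalars. The derived category of a Grothendieck category has a unique $k$-linear dg enhancement (\cite{CS} Thm.\ A). So the standard enhancement of $D(E)$ is quasi-equivalent to the enhancement which $D(G)$ inherits from $D(\Lambda)$ by Lemma \ref{lemma:embed}. Hence there is a complex $Y$ of $\Lambda$-$E$-bimodules such that $T:=Y\otimes^L_E-$ is an equivalence of $D(E)$ with $D(G)\subseteq D(\Lambda)$ (\cite{Kel}).

For a commutative $k$-algebra $R$ consider the functor $T_R:=Y_R\otimes^L_{E_R}-$. The images under $T$ of the representable modules are perfect over $\Lambda$, and they generate the same thick subcategory as $\X_U$. Therefore $T_R$ is an equivalence $D(E_R)\cong D_R(G)$. These equivalences commute with base change in $R$.

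\textit{Step 2:} We construct a polynomial. Let $c_1,\dots,c_m$ and $f$ be as in Lemma \ref{lemma:center} and \eqref{f:deff}, and let $e:=d-m$ be the degree of $f$. There is a twisted complex $M=(\bigoplus_ja_j[n_j],\delta)$ over $E$ such that $\X_U$ is a direct summand of $T(M)$. We extend $f$ by zero to $T(M)$ and represent the result by a matrix $\varphi$. The differential of $E$ being zero, the equations of \S\ref{subsec:twisted} read
$$
\delta^2=0\qquad\text{and}\qquad\delta\varphi=(-1)^e\varphi\delta .
$$
They are homogeneous in $\delta$. So $M_t:=(\bigoplus_ja_j[n_j],t\delta)$ is a twisted complex over $E_{k[t]}$, and the same matrix $\varphi$ defines an endomorphism $\varphi_t$ of degree $e$ of $M_t$. We put
$$
P(t):=\tr\big(c_1\cdots c_m\,T_{k[t]}(\varphi_t)\big)\in k[t].
$$

\textit{Step 3:} We expand it at $t=1$. Let $n\geq1$ and $R:=k[t]/(t-1)^n$. Since $t$ is a unit in $R$, there is an automorphism $\alpha$ of $E_R$ which fixes the objects and multiplies the morphisms of degree $i$ by $t^i$. Via $T_R$ it induces an autoequivalence $\Phi$ of $D_R(G)$. It is infinitesimal, because $\alpha$ is the identity modulo $\eps:=t-1$.

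Let $\Delta$ be the diagonal matrix with entries $t^{n_j}$. From the degrees of the entries of $\delta$ and $\varphi$ we see that
$$
\alpha(\delta)=\Delta\,(t\delta)\,\Delta^{-1}\qquad\text{and}\qquad\alpha(\varphi)=\Delta\,(t^e\varphi)\,\Delta^{-1}.
$$
So $\Delta$ is an isomorphism from $M_t\otimes_{k[t]}R$ to the image of $M_R$ under $\alpha$, and it carries $t^e\varphi_t$ to $\alpha(\varphi)$. Using Proposition \ref{prop:trace}-i and ii and the naturality of the $c_j$ we deduce the equality
$$
t^eP(t)=\tr\big(c_1\cdots c_m\,\Phi(T(\varphi)_R)\big)=\tr\big(c_1\cdots c_m\,\Phi(f_R)\big)\qquad\text{in }R .
$$
By Proposition \ref{prop:constant} the right hand side lies in $k^\times$. Taking $n>e+\deg P$ we conclude that the polynomial $t^eP(t)$ is a nonzero constant. Hence $e=0$. But $e=d-m\geq d-r$, so $r=d$ and $\mathbf G$ is a torus.
\end{proof}

\begin{corollary}
Suppose that $\mathbf G$ is not a torus. Then no set of compact generators of $D(G)$ has a formal dg category of endomorphisms. In particular, for small $U$ the dg algebra $H_U^\bullet$ is not derived Morita equivalent over $k$ to its cohomology algebra, nor to any other graded $k$-algebra.
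\end{corollary}

\begin{remark}
It would not be enough to work modulo $\eps^2$ in Step 3. This only shows that the derivative of $t^eP(t)$ vanishes at $1$, which is the case for $t^p$.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:H1}}\label{proof:H1}

We first solve the problem in $\Meas(G\smallsetminus Z)$ and then show that the solution lies in $\mathcal M$. All actions in this paragraph are by conjugation.

\begin{lemma}\label{lemma:meas}
For small $U$, the continuous cohomology of $U$ with coefficients in $\Meas(G\smallsetminus Z)$ vanishes in degrees $0$ and $1$.
\end{lemma}
\begin{proof}
Let $x\in G\smallsetminus Z$. Then $\Ad(x)$ is a nontrivial automorphism of $[\mathfrak g,\mathfrak g]$ of determinant $1$ which preserves the Killing form. An orthogonal transformation whose fixed space is a hyperplane is a reflection and has determinant $-1$. So the centralizer $U_x$ of $x$ in $U$ has dimension at most $d-2$, and $H^j(U_x,k)=0$ for $j\geq d-1$.

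The set $G\smallsetminus Z$ is a countable disjoint union of compact open $U$-stable subsets $S$, and $\Meas(G\smallsetminus Z)$ is the product of the $\Meas(S)$. It suffices to treat one such $S$. Write $S=\varprojlim S_l$ for a sequence of finite $U$-quotients, so that $\Meas(S)=\varprojlim k[S_l]$. The spaces $H^i(U,k[S_l])$ are finite dimensional. Therefore $H^i(U,\Meas(S))$ is their projective limit, which by Poincar\'e duality is the dual of $H^{d-i}(U,C^\infty(S,k))$.

Let $y\in H^j(U,C^\infty(S,k))$ with $j\geq d-1$. By Shapiro's lemma its image in $H^j(U,C^\infty(O,k))=H^j(U_x,k)$ is zero for any orbit $O\cong U/U_x$ in $S$. Cohomology commutes with filtered direct limits, so $y$ already vanishes on some $U$-stable compact open neighbourhood of $O$. By compactness $S$ is a finite disjoint union of $U$-stable compact open sets on which $y$ vanishes. Hence $y=0$.
\end{proof}

We embed $G$ as a closed subgroup into some ${\rm GL}_N(\mathbb Q_p)$ and put $G_j:=G\cap(1+p^jM_N(\mathbb Z_p))$ and $\mathfrak g_j:=\mathfrak g\cap p^jM_N(\mathbb Z_p)$. We fix $j_0\geq2$ such that $\exp(\mathfrak g_j)=G_j$ for all $j\geq j_0$. The group $U:=G_{j_0}$ is small and normalizes these $G_j$, so it acts by conjugation on $G/G_j$.

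\begin{lemma}\label{lemma:uniform}
For any $j\geq j_0$ there is an $l>j$ with the following property: for any $x\in G\smallsetminus ZG_j$ there is a $u\in U$ which fixes $xG_j$ but not $xG_l$.
\end{lemma}
\begin{proof}
For $x\in G$ let $D_x:=\Ad(x^{-1})-1$. The group $\Ad(G_j)$ is open in $\mathbf G^{\rm ad}(\mathfrak F)\subseteq{\rm GL}(\mathfrak g)$. So we find an $l>j$ such that $D_x(\mathfrak g_{j_0})\subseteq\mathfrak g_l$ implies $x\in ZG_j$.

Let $x\notin ZG_j$, and choose $v\in\mathfrak g_{j_0}$ with $D_x(v)\notin\mathfrak g_l$. If $D_x(v)\notin\mathfrak g_j$, we multiply $v$ by the power of $p$ which brings $D_x(v)$ into $\mathfrak g_j\smallsetminus\mathfrak g_{j+1}$. In either case we then have $D_x(v)\in\mathfrak g_j\smallsetminus\mathfrak g_l$. Put $u:=\exp(v)$, so that $x^{-1}ux=\exp(v+D_x(v))$. Since $\exp$ is an isometry on $p^2M_N(\mathbb Z_p)$, we get $x^{-1}uxu^{-1}\in G_j\smallsetminus G_l$.
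\end{proof}

Now let $b:G\to\mathcal M$ be a continuous cocycle. By Lemma \ref{lemma:meas} there is a $\beta\in\Meas(G\smallsetminus Z)$ such that the cocycle $g\mapsto b(g)-({}^g\beta-\beta)$ vanishes on $U$. Its value at any $g\in G$ is then fixed by $U\cap gUg^{-1}$, and so is zero by the same lemma.

It remains to show that $\beta\in\mathcal M$. We count orbits, as in the computation of the center in \cite{AS}. Fix $j\geq j_0$ and let $l$ be as in Lemma \ref{lemma:uniform}. As $b$ is continuous and $U$ is compact, the image of $b(U)$ in $\X_{G_l}/k[ZG_l/G_l]$ is finite. Hence there is a finite set $\Sigma\subseteq G/G_l$ such that
$$
\beta(uxu^{-1}G_l)=\beta(xG_l)\qquad\text{for all }u\in U\text{ and all }xG_l\subseteq G\smallsetminus Z\text{ not in }\Sigma .
$$
Let $gG_j\subseteq G\smallsetminus Z$ be a coset which contains no member of $\Sigma$. Its stabilizer in $U$ is a pro-$p$ group which acts on the finite set $gG_j/G_l$, and $\beta$ is constant on the orbits. By Lemma \ref{lemma:uniform} there is no fixed point. So all orbits have cardinality divisible by $p$, and $\beta(gG_j)=0$. Thus $\beta$ vanishes on all but finitely many cosets $gG_j\subseteq G\smallsetminus Z$. The $G_j$ being cofinal, this proves that $\beta\in\mathcal M$.\qed

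\subsection{Proof of Lemma \ref{lemma:center}}\label{proof:center}

The maximal compact subgroup $Z^0$ of $Z$ is open, the quotient $Z/Z^0$ is free of finite rank, and $Z^0=\mathbb Z_p^r\times\Omega$ with $\Omega$ finite. Let $\overline G$ be the quotient of the abelian group $G/G'$ by its $p$th powers. Since $G'Z^p$ is open in $G$, this is a discrete $\mathbb F_p$-vector space. Let $\overline\Omega$ be the image of $\Omega$ in $\overline G$.

We choose a basis $z_1,\dots,z_r$ of $\mathbb Z_p^r$ such that $z_1,\dots,z_m$ become linearly independent in $\overline G/\overline\Omega$ and $z_{m+1},\dots,z_r$ become zero there. After multiplying each of the latter by an element of $\Omega$ of $p$-power order, we may assume that they become zero already in $\overline G$. This is ii. The closed subgroup $Z_1$ generated by the new $z_i$ is still a complement of $\Omega$ in $Z^0$.

Let $c_1,\dots,c_m$ be linear forms on $\overline G/\overline\Omega$ which are dual to the images of $z_1,\dots,z_m$. We lift a basis of $Z/Z^0$ to $Z$ and multiply the lifts by elements of $Z_1$ so that all $c_j$ vanish on them. The subgroup $Z_2$ generated by these lifts and by $\Omega$ is a discrete complement of $Z_1$ in $Z$, and i holds.\qed

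\end{document}
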